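# Consistency of adaptive multiple importance sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive multiple importance sampling (AMIS) recomputes the weights of all past simulations at each iteration and learns the next proposal from them. Its consistency was left open when it was introduced. We prove a strong law of large numbers for every adaptation rule and all batch sizes, provided that the logarithmic gradients of the proposals obey a polynomial bound and that the origin keeps being explored. For Student proposals, we obtain the Monte Carlo rate and a central limit theorem with the variance of the limiting proposal. Finally, we determine how fast the proposals may concentrate before consistency is lost.

## 1. Introduction

### 1.1. Objectives and motivations

We want to compute integrals against a probability density $\pi$ on $\mathbb R^d$, known up to a constant, by importance sampling with proposals that are learnt during the run. The AMIS algorithm of Cornuet, Marin, Mira and Robert [1] proceeds by batches. After each batch, every point drawn so far is reweighted as if it came from the mixture of all the proposals used so far. The next proposal is then fitted to the reweighted sample.

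This recycling corrects the large weights produced by poor early proposals, and [1] reports substantial gains, notably in population genetics. It also destroys the structure on which convergence proofs usually rest. The convergence of AMIS is left open in [1], and the later proofs that we know change the algorithm (see Section 1.3). Our aim is to prove it with the recycled weights in both the estimator and the learning step.

### 1.2. The recycled empirical measure

Let $(\mathcal F_k)_{k\ge0}$ be a filtration. A *scheme* is a sequence $(q_k,X_k)_{k\ge1}$ in which $q_k$ is an $\mathcal F_{k-1}$-measurable positive probability density and $X_k$ is $\mathcal F_k$-measurable, with conditional law $q_k$ given $\mathcal F_{k-1}$. A batch is a block of indices on which $q_k$ is not updated. We set

$$Q_n=\sum_{k=1}^nq_k,\qquad \mu_n=\sum_{k=1}^n\frac{\delta_{X_k}}{Q_n(X_k)},\qquad \hat\pi_n(f)=\frac{\mu_n(\pi f)}{\mu_n(\pi)}.$$

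At the end of a batch, $\hat\pi_n(f)$ is the AMIS estimator of $\pi(f)$. Consistency thus amounts to the convergence of $\mu_n$ toward the Lebesgue measure $\lambda$.

### 1.3. Background on the convergence of adaptive importance sampling

The weights $1/Q_n$ are due to Veach and Guibas [13] and were studied by Owen and Zhou [8]. For deterministic proposals, $\mu_n(g)$ is an unbiased estimator of $\lambda(g)$.

For adaptive proposals, the theory mostly concerns the classical weights $1/q_k(X_k)$, for which the error is a martingale: see Oh and Berger [7], and Portier and Delyon [10], who prove a central limit theorem. Douc, Guillin, Marin and Robert [3] fix the number of iterations and let the batch size grow.

The closest result to ours is that of Marin, Pudlo and Sedki [6]. They prove consistency for a modified AMIS, in which the learning step uses only the last batch with classical weights, recycling is applied only to the output, and the batch sizes tend to infinity. Thijssen and Kappen [12] obtain consistency for a different reweighting, which discards simulations.

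### 1.4. Difficulties induced by the recycling

The weight of $X_k$ depends on proposals chosen after $X_k$ was observed. Hence $\mu_n(g)$ is biased in general and its error is not a martingale. One cannot first show that the proposals converge, since they are computed from $\mu_n$. The obstacle is real: some simple adaptation rules are inconsistent (Section 6).

Our approach shares a martingale argument with Panloup's study [9] of decreasing step Euler schemes, which builds on Lamberton and Pagès [5]. There, an empirical measure with weights $\eta_k$, normalized by $H_n=\sum_{k\le n}\eta_k$, is shown to converge although the underlying recursion is not homogeneous and its noise has few moments. Almost sure tightness comes from a martingale whose increments are divided by $H_k$, together with $\sum\eta_k/H_k^2<\infty$. The limit is then identified by replacing each term with its conditional expectation.

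On a small cell containing a point $x_0$, the measure $\mu_n$ is close to $H_n^{-1}\sum_{k\le n}\delta_{X_k}$, with the predictable steps $\eta_k=q_k(x_0)$. The dependence on the future is now confined to the scalar $H_n$, and this is harmless. We therefore run such a martingale argument on each cell, with its own random clock. We also use Kolmogorov's truncation and the Stein–Weiss method [11] for adding weak type inequalities.

### 1.5. Construction of the procedures

Fix $\nu>0$. For $\theta=(m,\Sigma)$ with $\Sigma$ positive definite, let

$$T_\theta(x)=c_{\nu,d}(\det\Sigma)^{-1/2}\Big(1+\nu^{-1}(x-m)^*\Sigma^{-1}(x-m)\Big)^{-(\nu+d)/2}$$

be the Student density, and write $T=T_{(0,I)}$.

The *moment matching scheme* depends on a fixed initial density $\rho_0$, on a number $\varepsilon\ge0$ and on integers $1\le n_0<n_1<\cdots$. It uses $q_k=\rho_0$ for $k\le n_0$. For $n_t<k\le n_{t+1}$, it uses $q_k=T_{\theta_t}$, where

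$$\theta_t=(m_t,\Sigma_t),\qquad m_t=\operatorname{mean}(\hat\pi_{n_t}),\qquad \Sigma_t=\operatorname{cov}(\hat\pi_{n_t})+\varepsilon I .$$

If $\mu_{n_t}(\pi)=0$ or $\Sigma_t$ is singular, it uses $\rho_0$ again. The Student version of AMIS in [1] corresponds to $\nu=3$ and $\varepsilon=0$, except that [1] also tunes $\rho_0$ on the first batch.

### 1.6. Notations

Test functions are Borel. The letters $c,C$ denote positive constants which may change from line to line. We set

$$\|g\|=\int|g(x)|\log(e+|x|)\,dx,\qquad \mathcal E=\{Q_n(0)\to\infty\}.$$

Let $\tau$ be a random index with $\{\tau\le k\}\in\mathcal F_{k-1}$ for all $k$, and let $q$ be a fixed positive density. The scheme *switched to $q$ at $\tau$* keeps $(q_k,X_k)$ for $k<\tau$ and draws independent points from $q$ afterwards. It is again a scheme, on an enlarged space, and it has the same $\mu_n$ for $n<\tau$.

### 1.7. Organization of the paper

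Section 2 contains the main results. Theorem 1 is proved in Sections 3 (tightness) and 4 (identification of the limit). Section 5 deals with Student proposals. Section 6 applies the method to proposals of vanishing width and gives two counterexamples.

## 2. Main results

Our general assumption bears on the shape of the proposals, not on the way they are chosen.

**Assumption (H).** Each $q_k$ is $\mathcal C^1$, and there are constants $L,r\ge0$ such that $|\nabla\log q_k(x)|\le L(1+|x|)^r$ for all $k$ and $x$.

**Theorem 1.** *Assume* (H) *and let $\|g\|<\infty$.*

1. *We have $\sup_n\mu_n(|g|)<\infty$ a.s.*
2. *For every $\delta>0$ there is an $h$, depending only on $g,\delta,L,r$, such that*
$$\mathbb P\big(\exists n:\ Q_n(0)\ge h\ \text{ and }\ |\mu_n(g)-\lambda(g)|>\delta\big)\le\delta .$$
3. *Almost surely on $\mathcal E$, $\mu_n(g)\to\lambda(g)$. Almost surely outside $\mathcal E$, some cube never receives a point.*

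Thus, under (H), $\mathcal E$ is exactly the event on which AMIS is consistent. On it, $\hat\pi_n(f)\to\pi(f)$ a.s. as soon as $\|\pi(1+|f|)\|<\infty$. The batches may have size one, the proposals need not converge, and the importance weights may have infinite variance.

**Example 1.** Assumption (H) is preserved by mixtures. It holds for Gaussian densities with bounded means and covariances bounded below. If the covariances are also bounded above, then $\inf_kq_k(0)>0$ and $\mathcal E$ is certain. This covers Gaussian mixtures fitted by EM, or by any other rule, within such constraints.

**Example 2.** A direct computation gives

$$|\nabla\log T_\theta|\le\frac{\nu+d}{2\sqrt{\nu\,\lambda_{\min}(\Sigma)}}.\tag{2.1}$$

For Student mixtures, (H) therefore only requires a lower bound on the scale matrices.

We next give rates of convergence.

**Assumption (T).** There are $\Lambda>0$, an integer $k_0\ge0$ and a compact set $\Theta$ of Student parameters such that $q_k\le\Lambda T$ for all $k$, and $q_k$ is a mixture of the $T_\theta$, $\theta\in\Theta$, for $k>k_0$.

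**Theorem 2.** *Assume* (H) *and* (T).

1. *If $\lambda(|g|)<\infty$, then $\mu_n(g)\to\lambda(g)$ a.s.*
2. *There is a $C$, depending only on $d,\nu,\Lambda,k_0,\Theta$, such that for $N>2k_0$,*
$$\mathbb E\sup_{n\ge N}|\mu_n(g)-\lambda(g)|^2\le\frac CN\int\frac{g^2}{T}\,d\lambda .$$
3. *Suppose that $\int g^2/T\,d\lambda<\infty$ and that, a.s., $q_k$ converges pointwise to a deterministic density $q_*$. Then, conditionally on any event of positive probability,*
$$\sqrt n\,\big(\mu_n(g)-\lambda(g)\big)\Longrightarrow\mathcal N\Big(0,\ \int\frac{g^2}{q_*}\,d\lambda-\lambda(g)^2\Big).\tag{2.2}$$

The variance in (2.2) is that of independent sampling from $q_*$. The integrability conditions in parts 1 and 3 are also those of independent sampling.

We now turn to the moment matching scheme, whose parameters are not confined to a compact set. Let $\mathcal S$ be the event that the smallest eigenvalues of the nonsingular matrices $\Sigma_t$ are bounded away from $0$. If $\varepsilon>0$, then $\mathcal S$ is certain. Set

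$$\theta_*=\big(\operatorname{mean}(\pi),\ \operatorname{cov}(\pi)+\varepsilon I\big),\qquad q_*=T_{\theta_*}.$$

**Theorem 3.** *Assume that $\int|x|^2\log(e+|x|)\,\pi(x)\,dx<\infty$, that $\rho_0$ satisfies the conditions in* (H), *and that $\rho_0/T$ is bounded. The batch sizes are arbitrary.*

1. *Almost surely on $\mathcal S$, $\theta_t\to\theta_*$. For every integrable $g$, $\mu_n(g)\to\lambda(g)$ a.s. on $\mathcal S$. If $\int g^2/T\,d\lambda<\infty$ and $\mathbb P(\mathcal S)>0$, then (2.2) holds conditionally on $\mathcal S$.*
2. *If $\varepsilon=0$, then $\mathbb P(\mathcal S)\to1$ as $n_0\to\infty$, uniformly in $n_1,n_2,\dots$ If moreover $\rho_0=T_{\theta}$ for some $\theta$ and $\int(1+|x|)^{4+\nu+d}\pi(x)^2\,dx<\infty$, then $\mathbb P(\mathcal S^c)\le C/n_0$.*

**Remark 1.** Taking $g=\pi(f-\pi(f))$ gives the central limit theorem for $\hat\pi_n(f)$. The asymptotic variance is $\int\pi^2(f-\pi(f))^2/q_*\,d\lambda$, when this is finite.

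**Remark 2.** For any $\varepsilon>0$, however small, the conclusions of part 1 hold with probability one. For $\varepsilon=0$, the only possible failure is a degeneration of $\Sigma_t$, and part 2 bounds its probability. We do not prove that this probability is zero for fixed $n_0$.

## 3. Almost sure tightness of $(\mu_n)$

The result of this section is a maximal inequality. Applied to $g1_{\{|x|>R\}}$, it shows that $(|g|\mu_n)_{n\ge1}$ is a.s. tight when $\|g\|<\infty$.

**Proposition 1.** *Under* (H), *there is a $C=C(d,L,r)$ such that, for $0<\|g\|<\infty$ and $u>0$,*

$$\mathbb P\Big(\sup_n\mu_n(|g|)>u\Big)\le C\,\frac{\|g\|}{u}\,\log\Big(e+\frac{u}{\|g\|}\Big).$$

We first recall two elementary facts, then treat a single cell (Lemma 1), and finally add up the cells.

Let $\eta_k>0$ and $H_k=\eta_1+\dots+\eta_k$. For $h>0$,

$$\sum_{k:\,H_k<h}\eta_k\le h,\qquad \sum_{k:\,H_k\ge h}\frac{\eta_k}{H_k^2}\le\frac2h.\tag{3.1}$$

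In the second sum, the first term is at most $1/h$, and the others add up to at most $\int_h^\infty s^{-2}ds$.

Next, let $(b_k)$ be positive, nondecreasing and predictable, and let $(\Delta_k/b_k)$ be square integrable martingale differences with partial sums $M_n$. An Abel transform gives $|\sum_{k\le n}\Delta_k|\le2b_n\max_{k\le n}|M_k|$. By Doob's inequality,

$$\mathbb E\sup_n\Big|\frac1{b_n}\sum_{k\le n}\Delta_k\Big|^2\le16\sum_{k}\mathbb E\frac{|\Delta_k|^2}{b_k^2}.\tag{3.2}$$

**Lemma 1.** *Let $f,\rho\ge0$ be deterministic functions and let $\eta_k>0$ be predictable. Suppose that $q_k\le\eta_k\rho$ on $\{f>0\}$ for all $k$. Then, for $u>0$,*

$$\mathbb P\Big(\sup_n\frac1{H_n}\sum_{k\le n}f(X_k)>u\Big)\le\frac{66\,\lambda(f\rho)}{u}.$$

*Proof.* Set $a=\lambda(f\rho)$ and $v=u/2$. We may assume that $v\ge a$. Let $\xi_k=f(X_k)1_{\{f(X_k)\le vH_k\}}$, and note that $H_k$ is $\mathcal F_{k-1}$-measurable. By the first bound in (3.1),

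$$\mathbb P\big(\exists k:\ \xi_k\ne f(X_k)\big)\le\mathbb E\int\rho\sum_k\eta_k1_{\{H_k<f/v\}}\,d\lambda\le\frac av .$$

Let $\Delta_k=\xi_k-\mathbb E[\xi_k\mid\mathcal F_{k-1}]$. By the second bound in (3.1),

$$\sum_k\mathbb E\frac{\Delta_k^2}{H_k^2}\le\mathbb E\int_{\{f>0\}}\rho f^2\sum_{k:\,H_k\ge f/v}\frac{\eta_k}{H_k^2}\,d\lambda\le2va .$$

So, by (3.2), $\sup_n|H_n^{-1}\sum_{k\le n}\Delta_k|\le v$ outside an event of probability at most $32a/v$. Finally, $H_n^{-1}\sum_{k\le n}\mathbb E[\xi_k\mid\mathcal F_{k-1}]\le a\le v$. The supremum in the statement is therefore at most $2v$, outside an event of probability at most $33a/v$. $\square$

*Proof of Proposition 1.* We may assume that $g\ge0$ and $u\ge\|g\|$. By (H), each cube $z+[0,1)^d$, $z\in\mathbb Z^d$, can be cut into at most $C(1+|z|)^{rd}$ deterministic cells on which every $\log q_k$ oscillates by at most $1$. Enumerate all these cells as $A_1,A_2,\dots$, by increasing $|z|$. Then $j\le C(1+|x|)^{d(r+1)}$ for $x\in A_j$. With $a_j=\lambda(g1_{A_j})$, this gives

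$$\sum_ja_j(1+\log j)\le C\|g\|.\tag{3.3}$$

Fix $j$ and a point $x_j\in A_j$, and take $\eta_k=q_k(x_j)$. On $A_j$ we have $q_k\le e\eta_k$ and $Q_n\ge H_n/e$. By Lemma 1, the variable $Y_j=\sup_n\mu_n(g1_{A_j})$ satisfies $\mathbb P(Y_j>s)\le Ca_j/s$ for all $s>0$.

Let $\beta=\|g\|/u\le1$. We bound this probability by $1$ for $s\le u\beta j^{-2}$ and integrate over $s\le u$:

$$\mathbb E[Y_j\wedge u]\le u\beta j^{-2}+Ca_j\big(\log(1/\beta)+2\log j\big).$$

If $\sum_jY_j>u$, then $\sum_j(Y_j\wedge u)\ge u$. Markov's inequality and (3.3) yield

$$\mathbb P\Big(\sup_n\mu_n(g)>u\Big)\le\frac1u\sum_j\mathbb E[Y_j\wedge u]\le C\beta\big(1+\log(1/\beta)\big).\qquad\square$$

## 4. Identification of the limit of $(\mu_n)$

It remains to consider bounded test functions with compact support. We keep track of the Lipschitz constant, for use in Section 6.

**Proposition 2.** *Let $B$ be a cube, $\ell\ge1$ and $N\le\infty$. Suppose that $\log q_k$ is $\ell$-Lipschitz on $B$ for all $k\le N$. If $|g|\le1_B$ and $h\ge\ell^d$, then*

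$$\mathbb E\sup\Big\{|\mu_n(g)-\lambda(g)|:\ n\le N,\ \inf_BQ_n\ge h\Big\}\le C_B\Big(\frac{\ell^d}{h}\Big)^{1/(d+2)},$$

*where $\sup\emptyset=0$ and $C_B$ depends only on $B$.*

*Proof.* We may assume that $g\ge0$. Set $\delta=(\ell^d/h)^{1/(d+2)}\le1$. Cut $B$ into $J\le C_B(\ell/\delta)^d$ equal cubes of diameter at most $\delta/\ell$.

Let $A$ be one of them, with center $x_A$. Set $\eta_k=q_k(x_A)$ and $g_A=g1_A$. On $A$, the ratios $q_k/\eta_k$ and $Q_n/H_n$ lie in $[e^{-\delta},e^\delta]$. Define

$$R_n=\frac1{H_n}\sum_{k\le n}\Delta_k,\qquad\Delta_k=g_A(X_k)-\lambda(g_Aq_k).$$

Up to a factor in $[e^{-\delta},e^\delta]$, $\mu_n(g_A)$ equals $H_n^{-1}\sum_{k\le n}g_A(X_k)$. Up to such a factor too, $H_n^{-1}\sum_{k\le n}\lambda(g_Aq_k)$ equals $\lambda(g_A)$. Hence

$$|\mu_n(g_A)-\lambda(g_A)|\le(e^{2\delta}-1)\lambda(A)+e|R_n|.\tag{4.1}$$

The $\Delta_k$ are martingale differences with conditional variances at most $e\eta_k\lambda(A)$. By (3.1), $\sum_k\eta_k/(H_k\vee h)^2\le3/h$. Applying (3.2) with $b_k=H_k\vee h$, we get

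$$\mathbb E\sup\{|R_n|:\ n\le N,\ H_n\ge h\}\le C\sqrt{\lambda(A)/h}.$$

The condition $\inf_BQ_n\ge h$ implies $H_n\ge h$ in every cell. Summing (4.1) over the cells, we bound the expectation in the statement by

$$C\delta\lambda(B)+C\sqrt{J\lambda(B)/h}\le C_B\big(\delta+\sqrt{\ell^d\delta^{-d}/h}\big)=2C_B\delta .\qquad\square$$

*Proof of Theorem 1.* Part 1 follows from Proposition 1 by letting $u\to\infty$.

For part 2, write $g=g_1+g_2$, where $g_1$ is bounded and supported in a cube $B$. By Proposition 1, we can take $\|g_2\|$ so small that

$$\lambda(|g_2|)\le\delta/3\qquad\text{and}\qquad\mathbb P\Big(\sup_n\mu_n(|g_2|)>\delta/3\Big)\le\delta/2 .$$

By (H), the functions $\log q_k$ are uniformly Lipschitz on $B$, and $\inf_BQ_n\ge cQ_n(0)$, with constants depending only on $B,L,r$. By Proposition 2 and Markov's inequality, for $h$ large enough,

$$\mathbb P\big(\exists n:\ Q_n(0)\ge h,\ |\mu_n(g_1)-\lambda(g_1)|>\delta/3\big)\le\delta/2 .$$

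This proves part 2.

It follows that $\mathbb P(\mathcal E\cap\{\limsup_n|\mu_n(g)-\lambda(g)|>\delta\})\le\delta$ for every $\delta>0$, which gives the convergence on $\mathcal E$. Outside $\mathcal E$, (H) gives $\sum_k\lambda(q_k1_{[0,1]^d})<\infty$. By the conditional Borel–Cantelli lemma, only finitely many $X_k$ then fall in $[0,1]^d$, so some subcube contains none. $\square$

## 5. Proof of the main theorems for Student proposals

### 5.1. An expansion of the weights

Assume (T). By compactness, $cT\le T_\theta\le CT$ for $\theta\in\Theta$. For $n>2k_0$, set

$$\tilde Q_n=\sum_{k_0<k\le n}q_k,\qquad\psi_n=\frac{nT}{Q_n},\qquad\tilde\psi_n=\frac{nT}{\tilde Q_n}.$$

Since $\tilde Q_n\ge cnT$ and $0\le Q_n-\tilde Q_n\le k_0\Lambda T$, we have

$$\psi_n\le C,\qquad|\psi_n-\tilde\psi_n|\le C/n .\tag{5.1}$$

The next lemma separates the randomness of $\tilde\psi_n$ from its dependence on $x$. It rests on the fact that a ratio of two Student densities is a smooth function on the projective space.

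**Lemma 2.** *There are deterministic functions $(e_j)_{j\in\mathbb Z^{d+1}}$ of modulus one on $\mathbb R^d$, and random coefficients $c_{n,j}$, such that*

$$\tilde\psi_n=\sum_jc_{n,j}e_j,\qquad|c_{n,j}|\le C(1+|j|)^{-d-3},$$

*with $C$ deterministic. If $q_k\to q_*$ pointwise, then each $c_{n,j}$ has a limit $c_j$, and $T/q_*=\sum_jc_je_j$.*

*Proof.* For $z=(z_0,z')\in\mathbb R\times\mathbb R^d$, consider the positive definite quadratic form

$$A_\theta(z)=z_0^2+\nu^{-1}(z'-z_0m)^*\Sigma^{-1}(z'-z_0m).$$

For $z\ne0$, set $F_\theta(z)=(\det\Sigma)^{-1/2}\big(A_{(0,I)}(z)/A_\theta(z)\big)^{(\nu+d)/2}$. This function is invariant under $z\mapsto sz$ for $s\ne0$. Moreover,

$$T_\theta/T=F_\theta\circ\zeta,\qquad\text{where }\zeta(x)=(1,x)/|(1,x)|.$$

On the shell $\{1/2\le|z|\le3/2\}$, $F_\theta$ is bounded away from $0$, and its derivatives up to order $d+3$ are bounded, uniformly in $\theta\in\Theta$. We have $\tilde Q_n/(nT)=F_n\circ\zeta$, where $F_n$ is $(n-k_0)/n$ times a mixture of the $F_\theta$. So $F_n$ and $1/F_n$ obey bounds of the same kind.

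Let $\chi$ be smooth, supported in the interior of the shell and equal to $1$ on the unit sphere. Expand $\chi/F_n$ in Fourier series on $[-2,2]^{d+1}$. Its coefficients $c_{n,j}$ satisfy the stated bound. We take for $e_j$ the corresponding exponential composed with $\zeta$.

If $q_k\to q_*$ pointwise, then $F_n(z)$ converges whenever $z_0\ne0$. The last assertions follow by dominated convergence. $\square$

### 5.2. Proof of Theorem 2

*Part 1.* Apply Lemma 1 with $f=|g|/T$, $\rho=\Lambda T$ and $\eta_k=1$. Since $\psi_n\le C$, we obtain

$$\mathbb P\Big(\sup_{n>2k_0}\mu_n(|g|)>u\Big)\le C\lambda(|g|)/u .$$

Under (T), $\mathcal E$ is certain, so Theorem 1 gives the convergence for bounded functions with compact support. These are dense in $L^1(\lambda)$, and the last inequality extends the convergence to every integrable $g$.

*Part 2.* For a function $\phi$, possibly random, define pathwise

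$$D_n(\phi)=\frac1n\sum_{k\le n}\big(\phi(X_k)-\lambda(\phi q_k)\big),\qquad\|\phi\|_T^2=\lambda(|\phi|^2T).$$

If $\phi$ is deterministic, (3.2) with $b_k=k\vee N$ gives

$$\mathbb E\sup_{n\ge N}|D_n(\phi)|^2\le C\|\phi\|_T^2/N.\tag{5.2}$$

From now on, $\phi=g/T$, and we may assume that $\|\phi\|_T<\infty$. The key identity is

$$\frac1n\sum_{k\le n}\lambda(\phi\psi_nq_k)=\int\frac{g}{Q_n}\,Q_n\,d\lambda=\lambda(g).$$

It shows that $\mu_n(g)-\lambda(g)=D_n(\phi\psi_n)$. By Lemma 2 and (5.1),

$$\mu_n(g)-\lambda(g)=\sum_jc_{n,j}D_n(\phi e_j)+r_n,\qquad|r_n|\le\frac Cn\big(|D_n(|\phi|)|+\|\phi\|_T\big).\tag{5.3}$$

The functions $\phi e_j$ are deterministic and $\|\phi e_j\|_T=\|\phi\|_T$. Part 2 follows from (5.2), the bound on $c_{n,j}$ and Minkowski's inequality.

*Part 3.* By Lemma 2,

$$\delta_n:=\sup_j(1+|j|)^{d+2}|c_{n,j}-c_j|\longrightarrow0\quad\text{a.s.}$$

Since $\sum_jc_j\phi e_j=g/q_*$, (5.3) gives

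$$\sqrt n\,\big|\mu_n(g)-\lambda(g)-D_n(g/q_*)\big|\le\delta_n\sum_j\frac{\sqrt n\,|D_n(\phi e_j)|}{(1+|j|)^{d+2}}+\sqrt n\,|r_n| .$$

By (5.2), the sum is bounded in $L^1$ and $\sqrt n\,r_n\to0$ in $L^2$. The right-hand side thus tends to $0$ in probability.

We conclude with the martingale central limit theorem [4, Theorem 3.2 and Corollary 3.1], in the following form. Let $(\Delta_k)$ be square integrable martingale differences. Suppose that, in probability and for every $\delta>0$,

$$\frac1n\sum_{k\le n}\mathbb E[\Delta_k^2\mid\mathcal F_{k-1}]\to\sigma^2,\qquad\frac1n\sum_{k\le n}\mathbb E[\Delta_k^21_{\{|\Delta_k|>\delta\sqrt n\}}\mid\mathcal F_{k-1}]\to0,$$

with $\sigma^2$ constant. Then $n^{-1/2}\sum_{k\le n}\Delta_k\Longrightarrow\mathcal N(0,\sigma^2)$, conditionally on any event of positive probability.

Take $\Delta_k=(g/q_*)(X_k)-\lambda(gq_k/q_*)$. We have $q_k\le\Lambda T$, $q_*\ge cT$ and $q_k\to q_*$. Both conditions therefore hold by dominated convergence, with $\sigma^2$ as in (2.2). $\square$

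### 5.3. Proof of Theorem 3

Let $\mathcal G$ be the finite family formed by the functions $\pi$, $\pi x_a$ and $\pi x_ax_b$, for $1\le a,b\le d$. By assumption, $\|g\|<\infty$ for $g\in\mathcal G$.

**Step 1. Convergence of the parameter.** For an integer $j$, let $\tau_j$ be the first index at which a fitted proposal with $\lambda_{\min}(\Sigma_t)<1/j$ is used. Then $\mathcal S=\bigcup_j\{\tau_j=\infty\}$. By (2.1), the scheme switched to $\rho_0$ at $\tau_j$ satisfies (H). Theorem 1 thus applies on $\{\tau_j=\infty\}$, and in particular

$$\sup_n\mu_n\big(\pi(1+|x|^2)\big)<\infty\quad\text{a.s. on }\{\tau_j=\infty\}.\tag{5.4}$$

We claim that $\mathcal E$ holds a.s. on this event. Suppose that it fails. By (H), $Q_\infty=\lim_nQ_n$ is then finite everywhere. As $q_k(0)\to0$, the density $\rho_0$ is used only finitely many times, so some $X_i$ satisfies $\pi(X_i)>0$. For $n\ge i$,

$$\mu_n(\pi)\ge\pi(X_i)/Q_\infty(X_i)>0 .$$

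Together with (5.4), this shows that $m_t$ and $\Sigma_t$ are bounded. Since $\Sigma_t\ge I/j$ for large $t$, we get $\inf_kq_k(0)>0$, a contradiction.

Theorem 1 now gives $\mu_n(g)\to\lambda(g)$ for $g\in\mathcal G$. Hence $\theta_t\to\theta_*$ a.s. on $\mathcal S$.

**Step 2. Limit theorems.** Let $\Theta_j=\{|m|\le j,\ I/j\le\Sigma\le jI\}$, with $j$ so large that $\theta_*\in\Theta_j$. Let $\sigma_j$ be the first index $k$ at which either a fitted parameter outside $\Theta_j$ is used, or $k>j$ and the scheme falls back on $\rho_0$. (We count the initial batch as such a fallback.) By Step 1, the events $\{\sigma_j=\infty\}$ increase to $\mathcal S$, up to a null set.

The scheme switched to $q_*$ at $\sigma_j$ satisfies (H), and (T) with $k_0=j$. Its proposals converge a.s. to $q_*$: by Step 1 on $\{\sigma_j=\infty\}$, and trivially on the complement. Theorem 2 gives the strong law on $\{\sigma_j=\infty\}$, and (2.2) conditionally on this event. Letting $j\to\infty$ completes the proof of part 1.

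**Step 3. Probability of $\mathcal S$.** Since $\pi$ is a density, its covariance is positive definite. Let $\Theta$ be a compact neighborhood of $\theta_*$ in the set of Student parameters. There is a $\delta>0$ such that $\theta_t\in\Theta$ whenever $|\mu_{n_t}(g)-\lambda(g)|\le\delta$ for all $g\in\mathcal G$.

Let $\tau$ be the first $k>n_0$ at which $q_k$ is not a fitted proposal with parameter in $\Theta$. Then $\{\tau=\infty\}\subset\mathcal S$. If $\tau<\infty$, then $\tau-1=n_t$ for some $t$. Hence, for the scheme switched to $q_*$ at $\tau$,

$$\mathbb P(\mathcal S^c)\le\sum_{g\in\mathcal G}\mathbb P\Big(\sup_{n\ge n_0}|\mu_n(g)-\lambda(g)|>\delta\Big).$$

This scheme satisfies (H) with constants that do not depend on the batch sizes, and $Q_n(0)\ge n_0\rho_0(0)$ for $n\ge n_0$. By part 2 of Theorem 1, the right-hand side tends to $0$ uniformly as $n_0\to\infty$.

Under the additional assumptions, (T) holds with $k_0=0$, after adding the parameter of $\rho_0$ to $\Theta$. Moreover $\int g^2/T\,d\lambda<\infty$ for $g\in\mathcal G$. Part 2 of Theorem 2 then gives the bound $C/n_0$. $\square$

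**Remark 3.** The first half of Step 3 uses only Theorem 1, so it applies equally to Gaussian moment matching with no constraint on the parameters. On $\{\tau=\infty\}$, $\mathcal E$ holds and Theorem 1 gives consistency. Gaussian AMIS is therefore consistent with a probability that tends to one as $n_0\to\infty$.

## 6. A theoretical application

Kernel proposals, such as those used with classical weights in [2], have a width that tends to zero, and they do not satisfy (H). Proposition 2 tells how fast this width may decrease when the weights are recycled. The threshold is $n^{-1/d}$.

**Theorem 4.** *Let $B=[0,1]^d$ and let $(\ell_k)$ be deterministic and nondecreasing, with $\ell_1\ge1$. Consider the schemes such that, for some constant $c>0$ and all $k$, $q_k\ge c$ on $B$ and $\log q_k$ is $\ell_k$-Lipschitz on $B$.*

1. *If $\ell_n=o(n^{1/d})$, then $\mu_n(g)\to\lambda(g)$ in $L^1$ for every such scheme and every bounded $g$ supported in $B$. The convergence is almost sure if $\ell_n=O(n^a)$ with $a<1/d$.*
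2. *There is such a scheme with $\ell_n=O(n^{1/d})$ for which $\limsup_n\mu_n(B)\le1/2$ surely.*

*Proof.* For large $n$, Proposition 2 with $N=2n$ and $h=cn$ gives

$$\mathbb E\max_{n\le k\le2n}|\mu_k(g)-\lambda(g)|\le C\big(\ell_{2n}^d/n\big)^{1/(d+2)}.$$

This tends to $0$ in the first case, and it is summable along $n=2^i$ in the second. Part 1 follows.

For part 2, fix $K\ge1$ and set $s_k=(Kk)^{-1/d}$. Take $q_1=T$ and

$$q_{k+1}=\tfrac12T+\tfrac12T_{(X_k,\,s_k^2I)} .$$

By (2.1), $\log q_{k+1}$ is $C/s_k$-Lipschitz. If $k<n$ and $X_k\in B$, then

$$Q_n(X_k)\ge\frac n2\min_BT+\frac12KkT(0)\ge c(n+Kk),$$

where $c$ does not depend on $K$. Therefore

$$\mu_n(B)\le\frac1{cn}+\frac1c\sum_{k<n}\frac1{n+Kk}\le\frac1{cn}+\frac{\log(1+K)}{cK}.$$

It suffices to take $K$ large. $\square$

Our last result shows that the condition $\|g\|<\infty$ of Theorem 1 cannot be replaced by mere integrability.

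**Proposition 3.** *There are a scheme satisfying* (H), *with $\mathcal E$ certain, and a function $g\ge0$ with $\lambda(g)=1$, such that $\limsup_n\mu_n(g)=\infty$ a.s.*

*Proof.* The scheme runs in stages. Stage $i$ involves a number $\beta_i\in(0,1/2]$ and cubes $A_{i,j}=z_{i,j}+[0,1]^d$, $1\le j\le J_i$. For each $j$ in turn, it samples from

$$(1-\beta_i)T+\beta_iT(\cdot-z_{i,j})$$

until the second component produces a point in $A_{i,j}$. The filtration records which component is used. By (2.1), (H) holds, and $\mathcal E$ is certain because $q_k\ge T/2$.

Let $p=\lambda(T1_{[0,1]^d})$. The durations $G_{i,j}$ of these searches are independent and geometric with parameter $p\beta_i$, whatever the points $z_{i,j}$. Moreover,

$$\mathbb E\big[(\beta_iG_{i,j})^{-1}\big]\ge p\log\big(1/(p\beta_i)\big).$$

We can thus choose $\beta_i$, then $J_i$, then a deterministic $\bar n_i$, so that the following holds with probability at least $1-2^{-i}$: stage $i$ ends by time $\bar n_i$, and

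$$\frac1{J_i}\sum_j\frac1{\beta_iG_{i,j}}\ge4^i .$$

Finally, we place the $z_{i,j}$ far from the origin, from one another and from the earlier centers. We do so in such a way that, on $A_{i,j}$, $T$ and all the other translates used up to stage $i$ are at most $T(0)\beta_i/\bar n_i$.

On the above event, at the time $n$ when stage $i$ ends, $Q_n\le2T(0)\beta_iG_{i,j}$ on $A_{i,j}$, and this cube contains a sample point. For $g=\sum_i2^{-i}J_i^{-1}\sum_j1_{A_{i,j}}$, we get $\mu_n(g)\ge2^i/(2T(0))$. The Borel–Cantelli lemma concludes the proof. $\square$
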